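# Yang–Mills Theories in Closed p-Manifold Space and the Classification of Chapline–Manton Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct Yang–Mills theories with centrally extended gauge algebras in the space of closed $p$-manifolds. For loops, the generalized Chapline–Manton coupling is obtained in closed form for tensor fields of all ranks. For every $p\ge2$, the construction couples a totally antisymmetric abelian tensor field to a true *BF* term. We then classify all local, Poincaré covariant Chapline–Manton couplings of the Yang–Mills tower with a compact gauge group, allowing any number of derivatives and any dependence on the geometry of the $p$-manifold. Up to field redefinitions and Pauli terms, they are sums of products of a Chern–Simons form and a characteristic form of the Grassmannian of tangent planes. For a simple group the affine coupling is therefore the only one in loop space. There is none for even $p$, and there is a new one for five-branes in ten dimensions.

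## 1. Introduction

A Chapline–Manton coupling makes an abelian tensor field transform under Yang–Mills gauge transformations, so that its field strength acquires a Chern–Simons term. It is required by ten-dimensional supergravity [1] and underlies the Green–Schwarz mechanism [2].

An abelian $(p+1)$-form is a $U(1)$ gauge field in the space of closed $p$-manifolds [3]. Using this fact, Deguchi and Nakajima derived the Chapline–Manton coupling from a Yang–Mills theory in loop space with an affine gauge group [4]. The fields of that theory contain an infinite tower of local tensor fields. Nakajima treated the first excited level, where abelian tensors of third rank couple to non-abelian tensors of second rank through "*BF*-like" terms [5]. These terms are not totally antisymmetric. He asked whether a true *BF* term could arise in closed $p$-manifold space.

Several related results are available. Chern–Simons couplings in $p$-manifold space were constructed for odd $p$ and space-time Yang–Mills fields in Ref. [6]. Field-independent current algebras of differential forms were found by Cederwall et al. [7] and by Alekseev and Ševera [8], and one such algebra is the corner algebra of *BF* theory [9]. Savvidy expanded gauge fields in an auxiliary vector and constructed Chern–Simons-like densities for the resulting tensors [10]. Field strengths with *BF* terms are familiar from tensor hierarchies [11], and the BRST cohomology of space-time Chapline–Manton models is known [12]. To our knowledge, none of these works determines which couplings the full tower in $p$-manifold space admits.

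In this paper we extend the coupling of Ref. [5] to all levels and derive the true *BF* coupling for every $p\ge2$. Our main result is that the non-trivial couplings of the Yang–Mills tower form the vector space

$$
\bigoplus_{m\ge1} I^m\otimes H^{p+3-2m}(\mathrm{Gr};\mathbb R). \tag{1.1}
$$

Here $I^m$ is the space of invariant polynomials of degree $m$ on the gauge Lie algebra, and $\mathrm{Gr}$ is the Grassmannian of oriented $p$-planes in $\mathbb R^D$.

Section 2 sets up the Yang–Mills theory. Section 3 introduces the local fields and derives the *BF* coupling. Section 4 treats all ranks by non-linear realization. Section 5 proves (1.1), and Sec. 6 discusses its scope.

## 2. The Yang–Mills theory in closed p-manifold space

Let $\Sigma$ be a closed oriented $p$-manifold that admits a spacelike immersion in Minkowski space $M^D$, with $D\ge p+2$. We denote the space of such immersions by $\mathcal M$. On $\mathcal M\times\Sigma$ we write $d=\partial+d_\Sigma$. The symbol $\int$ denotes integration over $\Sigma$, with the differentials of $\Sigma$ placed on the right. It commutes with $\partial$ and annihilates $d_\Sigma$-exact forms.

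Let $\mathfrak L=\bigoplus_{j=0}^{p-1}\mathfrak L_j$ be a graded Lie algebra with $\mathfrak L_j$ in degree $-j$. We assume an invariant, graded symmetric pairing $\langle\ ,\ \rangle$ between $\mathfrak L_j$ and $\mathfrak L_{p-1-j}$. To fix signs, we let it take values in $\mathbb R\eta$, where $\eta$ is a symbol of degree $1-p$ that is moved to the right and then dropped. All signs follow the total degree, which is the form degree minus $j$.

The gauge algebra is the central extension $\widehat{\mathfrak G}$ of

$$
\mathfrak G=\bigoplus_j\Omega^j(\Sigma)\otimes\mathfrak L_j
\qquad\text{by}\qquad
c(\alpha,\beta)=2k\int\langle d_\Sigma\alpha,\beta\rangle . \tag{2.1}
$$

Stokes' theorem shows that $c$ is antisymmetric. It also gives the Jacobi identity, because the cyclic sum of $c([\alpha,\beta],\gamma)$ is $-2k\int d_\Sigma\langle[\alpha,\beta],\gamma\rangle$. For $p=1$, (2.1) is the affine algebra. For higher $p$ it is of the kind studied in Refs. [7–9].

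A Yang–Mills field is a $\widehat{\mathfrak G}$-valued one-form $(\mathcal A,\mathcal A^U)$ on $\mathcal M$. Its gauge transformation and field strength are

$$
\delta\mathcal A=\partial\Lambda+[\mathcal A,\Lambda],\qquad
\delta\mathcal A^U=\partial\Lambda^U-2k\int\langle\mathcal A,d_\Sigma\Lambda\rangle, \tag{2.2}
$$

$$
\mathcal F=\partial\mathcal A+\tfrac12[\mathcal A,\mathcal A],\qquad
\mathcal F^U=\partial\mathcal A^U+k\int\langle\mathcal A,d_\Sigma\mathcal A\rangle . \tag{2.3}
$$

The adjoint action gives $\delta\mathcal F=[\mathcal F,\Lambda]$ and $\delta\mathcal F^U=-2k\int\langle\mathcal F,d_\Sigma\Lambda\rangle$. Thus $\mathcal F^U$ is not invariant.

To correct it, we embed $\mathcal A$ in an $\mathfrak L$-valued form of total degree one,

$$
\mathbb A=\Phi+\mathcal A+\mathcal B+\cdots,\qquad
\delta\mathbb A=d\Lambda+[\mathbb A,\Lambda]. \tag{2.4}
$$

The displayed terms have degrees $0,1,2$ along $\mathcal M$. In Sec. 3 they will all be expressed through the same local fields. With $F_\Phi=d_\Sigma\Phi+\frac12[\Phi,\Phi]$, we define

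$$
\mathcal H=\mathcal F^U+2k\int\big(\langle\Phi,\mathcal F\rangle+\langle\mathcal B,F_\Phi\rangle\big). \tag{2.5}
$$

We have $\delta\langle\Phi,\mathcal F\rangle=\langle d_\Sigma\Lambda,\mathcal F\rangle$ and $\delta\langle\mathcal B,F_\Phi\rangle=0$, so $\mathcal H$ is gauge invariant. For loops the last term vanishes, and (2.5) is the modified field strength of Refs. [4,5]. In that case $\Phi$ is also the Higgs field of Murray and Stevenson [13].

We now relate $\mathcal H$ to the graded Chern–Simons form

$$
\mathrm{CS}(\mathbb A)=\langle\mathbb A,d\mathbb A\rangle+\tfrac13\langle\mathbb A,[\mathbb A,\mathbb A]\rangle .
$$

Its variation is

$$
\delta\,\mathrm{CS}=2\langle\delta\mathbb A,\mathbb F\rangle-d\langle\mathbb A,\delta\mathbb A\rangle,
\qquad \mathbb F=d\mathbb A+\tfrac12[\mathbb A,\mathbb A]. \tag{2.6}
$$

For $\delta\mathbb A=d\epsilon+[\mathbb A,\epsilon]$, with any $\epsilon$ of total degree zero, this becomes

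$$
\delta\,\mathrm{CS}=d\langle\mathbb A,d\epsilon\rangle . \tag{2.7}
$$

Integration over $\Sigma$ selects the part of $\mathrm{CS}(\mathbb A)$ of degree two along $\mathcal M$, which is

$$
\begin{aligned}
&\langle\mathcal A,d_\Sigma\mathcal A\rangle+\langle\mathcal A,\partial\Phi\rangle+\langle\Phi,\partial\mathcal A+[\mathcal A,\mathcal A]\rangle
+\langle\Phi,d_\Sigma\mathcal B\rangle+\langle\mathcal B,d_\Sigma\Phi+[\Phi,\Phi]\rangle\\
&\quad=\langle\mathcal A,d_\Sigma\mathcal A\rangle+2\langle\Phi,\mathcal F\rangle+2\langle\mathcal B,F_\Phi\rangle
-\partial\langle\mathcal A,\Phi\rangle-d_\Sigma\langle\Phi,\mathcal B\rangle .
\end{aligned}
$$

Comparison with (2.5) gives

$$
\mathcal H=\partial\mathcal C+k\int\mathrm{CS}(\mathbb A),\qquad
\mathcal C\equiv\mathcal A^U+k\int\langle\mathcal A,\Phi\rangle . \tag{2.8}
$$

Finally, $\delta\langle\mathcal A,\Phi\rangle=\langle\mathcal A,d_\Sigma\Lambda\rangle-\langle\Phi,\partial\Lambda\rangle$. The second rule in (2.2) is therefore equivalent to

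$$
\delta\mathcal C=\partial\Lambda^U-k\int\langle\mathbb A,d\Lambda\rangle . \tag{2.9}
$$

## 3. The Chapline–Manton coupling and the *BF* term

Local fields are conveniently described on the jet spaces $J^l$. A point of $J^l$ consists of a point $x\in M^D$, an oriented spacelike $p$-plane $T$, and the Taylor coefficients of orders $2,\dots,l$ of a submanifold written as a graph over $T$. Thus $J^0=M^D$ and $J^1=M^D\times\mathcal G$, where

$$
\mathcal G=SO_0(1,D-1)\big/\big(SO(p)\times SO_0(1,D-p-1)\big).
$$

For $l\ge2$, $J^l$ is a vector bundle over $J^1$, and the Poincaré group acts linearly on the coefficients of each order. Every jet occurs in some element of $\mathcal M$. Indeed, a Poincaré transformation matches $(x,T)$, and a deformation in a small ball matches the higher coefficients.

Taking the jet of an immersion at a point defines $\mathrm{ev}:\mathcal M\times\Sigma\to J^l$. We put

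$$
\tau\omega=\int\mathrm{ev}^*\omega,\qquad \partial\tau=\tau d. \tag{3.1}
$$

This sends $(p+q)$-forms on $J^l$ to reparametrization invariant $q$-forms on $\mathcal M$.

Let $\mathbf A$ be an $\mathfrak L$-valued form of total degree one on $J^r$, and let $C$ be a $(p+1)$-form on a jet space. We set $\mathbb A=\mathrm{ev}^*\mathbf A$ and $\mathcal C=\tau C$. Then (2.8) reads

$$
\mathcal H=\tau H,\qquad H=dC+k\,\mathrm{CS}(\mathbf A). \tag{3.2}
$$

By (2.7), $H$ is invariant under

$$
\delta\mathbf A=d\epsilon+[\mathbf A,\epsilon],\qquad
\delta C=d\xi-k\langle\mathbf A,d\epsilon\rangle . \tag{3.3}
$$

Write $\mathrm{ev}^*\epsilon=\Lambda+\nu$, where $\Lambda$ has degree zero and $\nu$ has positive degree along $\mathcal M$. The part $\Lambda$, together with $\Lambda^U=\tau\xi$, gives exactly the Yang–Mills transformations (2.4) and (2.9). The part $\nu$ is an additional shift symmetry, which is absent for loops.

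We now take $p\ge2$. Let $\mathfrak g$ be a compact Lie algebra with invariant inner product $\mathrm{Tr}$, and choose

$$
\mathfrak L=\mathfrak g\oplus\mathfrak g\eta,\qquad\eta^2=0 .
$$

The pairing is one half of the term of $\mathrm{Tr}$ linear in $\eta$. An element of $\mathfrak G$ consists of a function $\varepsilon$ and a $(p-1)$-form $\lambda$, and (2.1) becomes

$$
c=k\int\mathrm{Tr}\,(d_\Sigma\varepsilon\wedge\lambda'-d_\Sigma\varepsilon'\wedge\lambda). \tag{3.4}
$$

Take space-time fields $\mathbf A=A+B\eta$, where $B$ is a non-abelian $p$-form. Equation (2.6) gives $\mathrm{CS}(\mathbf A)=\mathrm{Tr}(B\wedge F)-\frac12d\,\mathrm{Tr}(A\wedge B)$. With $C'=C-\frac k2\mathrm{Tr}(A\wedge B)$ we obtain

$$
H=dC'+k\,\mathrm{Tr}(B\wedge F). \tag{3.5}
$$

With $\xi'=\xi+k\,\mathrm{Tr}(A\wedge\lambda)$, the rules (3.3) become

$$
\delta A=D\varepsilon,\qquad \delta B=D\lambda+[B,\varepsilon],\qquad
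\delta C'=d\xi'-k\,\mathrm{Tr}(\lambda\wedge F). \tag{3.6}
$$

This is the coupling sought in Ref. [5]. For membranes, it couples an abelian three-form to the *BF* term of a non-abelian two-form.

For $D\ge p+3$, the *BF* term is not the sum of an exact form and a translation invariant, gauge invariant local form in $A$ and $B$. To see this, take $A$ and $B$ along one generator, with constant $dA$ and $dB$. Translations then act as gauge transformations, so every such invariant form is constant and hence closed. On the other hand, $d\,\mathrm{Tr}(B\wedge F)=\mathrm{Tr}(dB\wedge dA)$ need not vanish.

As in Ref. [5], a Stückelberg field makes the gauge field an ordinary connection, with no shift symmetry. Let $\phi$ be a $(p-1)$-form with $\delta\phi=\lambda+[\phi,\varepsilon]$. Let $\psi$ be the part of $\mathrm{ev}^*(\phi\eta)$ of positive degree along $\mathcal M$, and put

$$
\mathbb A_\psi=\mathbb A-d\psi-[\mathbb A,\psi],\qquad
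\mathcal C_\psi=\mathcal C+k\int\langle\mathbb A,d\psi\rangle . \tag{3.7}
$$

Since $\eta^2=0$, (2.7) shows that this leaves $\mathcal H$ unchanged. From $\delta\psi=\nu+[\psi,\Lambda]$ we find

$$
\delta\mathbb A_\psi=d\Lambda+[\mathbb A_\psi,\Lambda],\qquad
\delta\mathcal C_\psi=\partial\Lambda^U-k\int\langle\mathbb A_\psi,d\Lambda\rangle+2k\,\partial\!\int\langle\Lambda,d\psi\rangle .
$$

The last integral is a zero-form on $\mathcal M$, and it vanishes because $\psi$ has positive degree. The fields (3.7) therefore obey precisely (2.4) and (2.9). The covariant combination $B-D\phi$ also supplies kinetic and mass terms for $B$. The field strength (3.5) does not contain $\phi$.

## 4. Non-linear realization and tensor fields of all ranks

We return to loops, with $\mathfrak L=\mathfrak g$. Then $\mathcal G$ is the space of unit tangent vectors $Q^\mu$. A one-form on $J^1$ that is polynomial in $Q$ is a collection of tensor fields:

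$$
A=\sum_j Q^{\nu_1}\cdots Q^{\nu_j}\big(A_{\mu\nu_1\cdots\nu_j}(x)\,dx^\mu+\phi_{\mu\nu_1\cdots\nu_j}(x)\,dQ^\mu\big). \tag{4.1}
$$

The Yang–Mills fields (3.3) and (5.4) of Ref. [5] are of this form. Higher jets allow a dependence on $Q'$, $Q''$ and so on. Equation (3.2) contains all these fields at once.

To separate the levels, we introduce a formal parameter $t$ and write $A=\sum_jt^jA^{(j)}$. We expand $C$ and the gauge parameters in the same way, with level zero living on $M^D$. Let $V=e^{\varphi}$, with $\varphi=O(t)$, be the coset representative. Under $A\to A^g=g^{-1}Ag+g^{-1}dg$ it transforms as $V\to g^{-1}Vg_0$, where $g_0=g|_{t=0}$. Hence $A^V\to(A^V)^{g_0}$. In the expansion

$$
A^V=A^{(0)}+a,\qquad a=\sum_{j\ge1}t^ja_j, \tag{4.2}
$$

every $a_j$ therefore transforms homogeneously.

Integrating (2.7) along $A_s=A^{\exp(s\varphi)}$ gives

$$
\mathrm{CS}(A^V)=\mathrm{CS}(A)+d\int_0^1ds\,\langle A_s,d\varphi\rangle .
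$$

Let $F$ and $D$ now refer to $A^{(0)}$. The curvature of $A^{(0)}+sa$ is $F+sDa+\frac12s^2[a,a]$, so integrating (2.6) along this path gives

$$
\mathrm{CS}(A^V)=\mathrm{CS}(A^{(0)})+2\langle a,F\rangle+\langle a,Da\rangle+\tfrac13\langle a,[a,a]\rangle-d\langle A^{(0)},a\rangle .
$$

We absorb the exact terms into

$$
\widetilde C=C-k\int_0^1ds\,\langle A_s,d\varphi\rangle-k\langle A^{(0)},a\rangle .
$$

Level zero of (3.2) is then the ordinary Chapline–Manton field strength. For every $j\ge1$,

$$
H^{(j)}=d\widetilde C^{(j)}+2k\langle a_j,F\rangle
+k\!\!\sum_{i_1+i_2=j}\!\!\langle a_{i_1},Da_{i_2}\rangle
+\frac k3\!\!\sum_{i_1+i_2+i_3=j}\!\!\langle a_{i_1},[a_{i_2},a_{i_3}]\rangle . \tag{4.3}
$$

This is the generalized Chapline–Manton coupling for all ranks. The first sum begins at level two and the second at level three. No further type of term appears.

For the level-one fields of Ref. [5] we have, up to normalization,

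$$
a_1=\big(Q^\nu\widehat B_{\mu\nu}-\tfrac12Q_\mu Q^\nu Q^\lambda\widehat C_{\nu\lambda}\big)dx^\mu .
$$

On two deformations $X$ and $Y$ of the loop,

$$
\tau\langle a_1,F\rangle(X,Y)=\oint d\sigma\,\mathrm{Tr}\big[a_1(X)F(Y,x')-a_1(Y)F(X,x')+a_1(x')F(X,Y)\big]. \tag{4.4}
$$

The first two terms are the *BF*-like terms of Eq. (5.44) of Ref. [5]. The third is separately gauge invariant. It is absent there because Eq. (4.28) of that paper keeps only level zero of $\Phi$. It is needed for (4.4) to vanish when $X$ is a reparametrization.

One can also write an action without factors of $\delta(0)$. After a Wick rotation, integration by parts brings $\mathcal H(X,Y)$ uniquely to the form $\oint ds\sum_ih_i(X,\nabla_s^iY)$. Here $s$ is the arc length, and $X$ and $Y$ are normal to the loop. By uniqueness, the tensors $h_i$ are gauge invariant functions on some $J^l$. Let $\mu$ be a rotation invariant probability measure with compact support on the fibre of $J^l\to\mathbb R^D$, and let $\ell$ be a length. Then

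$$
S=\int d^Dx\int d\mu\,\Big(|F_A|^2+\sum_i\ell^{2i}|h_i|^2\Big) \tag{4.5}
$$

is gauge invariant and has finite coefficients. For space-time fields only $h_0=H(\,\cdot\,,\cdot\,,Q)$ survives. Averaging over $Q$ then gives the Chapline–Manton action, up to normalization. Equation (4.5) is a choice of action and is not derived from the functional measure of Ref. [5].

## 5. Classification of the Chapline–Manton couplings

We now drop the assumption that the coupling comes from (2.1). Let $G$ be compact and connected, and let $p\ge1$ and $r\ge1$ be arbitrary. The Yang–Mills tower is a general $\mathfrak g$-valued one-form $A$ on $Y=J^r$, with field strength $F$. Its gauge parameters are general $\mathfrak g$-valued functions on $Y$. We note that

$$
n\equiv\dim Y\ge D+p(D-p)>p+3 . \tag{5.1}
$$

A *local form* assigns to each $A$ a form on some $J^l$, $l\ge r$. Its components are polynomials, with smooth coefficients, in $A$ and finitely many of its derivatives at the corresponding point of $Y$. We require covariance under the connected Poincaré group. We also require the form to vanish at $A=0$, since field-independent terms do not affect the gauge symmetry.

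Let $W$ be the complex of local forms and $W_{\rm inv}$ its gauge invariant subcomplex. Put $L^q=\tau(W^{p+q})$, and let $L^q_{\rm inv}$ consist of the gauge invariant elements of $L^q$.

A *Chapline–Manton coupling* is an element $\Theta\in L^2$ such that

$$
\mathcal H=\partial\mathcal C+\Theta
$$

is invariant under some rule $\delta\mathcal C=\partial\Lambda^U+u(\varepsilon,A)$. It is *trivial* if $\Theta\in\partial L^1+L^2_{\rm inv}$. A redefinition of $\mathcal C$ then turns it into a Pauli term, which requires no deformation of the gauge symmetry.

Let $\Gamma^j$ be the space of Lorentz invariant $j$-forms on $\mathcal G$. These forms are closed because $\mathcal G$ is a symmetric space. For $P\in I^m$, let $\mathrm{CS}_P$ be the usual Chern–Simons form, with $d\,\mathrm{CS}_P=P(F)$ and $\delta\,\mathrm{CS}_P=d\omega_P^1(\varepsilon,A)$. Each $\gamma\in\Gamma^{p+3-2m}$ then gives a coupling:

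$$
H=dC+\mathrm{CS}_P\wedge\gamma,\qquad \delta C=d\xi-\omega^1_P\wedge\gamma . \tag{5.2}
$$

**Theorem.** *The map $P\otimes\gamma\mapsto\tau(\mathrm{CS}_P\wedge\gamma)$ is an isomorphism from $\bigoplus_{m\ge1}I^m\otimes\Gamma^{p+3-2m}$ onto the space of Chapline–Manton couplings modulo trivial ones. Moreover, $\Gamma^j\cong H^j(\mathrm{Gr};\mathbb R)$.*

The proof computes the gauge invariant cohomology class of $\partial\Theta$. It uses three lemmas. The first is a standard integration by parts [14]. The second adapts to our setting the relation between local cohomology and the variational bicomplex [15]. The third is the covariant Poincaré lemma [16]. We prove them in the forms needed here.

**Lemma 1.** *Let $Z$ be an $N$-manifold with a torsion-free connection, and let $u$ be a section of a vector bundle with a connection. Let $b(u)$ be a $j$-form given by a linear differential operator in $u$. If $j<N$ and $db(u)=0$ for all $u$, then $b=dc$. If $j=N$, then $b=e+dc$, where $e$ contains no derivatives of $u$. The coefficients of $c$ and $e$ follow from those of $b$ by linear operations built from the connections.*

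*Proof.* If $b$ has order $m$, its symbol $\sigma(\zeta)$ is homogeneous of degree $m$ in a covector $\zeta$. On symbols, $d$ acts as $\zeta\wedge$. With $h=\iota_a\,\partial/\partial\zeta_a$ we have

$$
h(\zeta\wedge\sigma)+\zeta\wedge h\sigma=(m+N-j)\,\sigma .
$$

In both cases $\zeta\wedge\sigma=0$. Unless $m=0$ and $j=N$, we form $c$ from $h\sigma/(m+N-j)$ by substituting symmetrized covariant derivatives for $\zeta$. Then $b-dc$ has lower order, and we repeat. ∎

In particular, $c$ and $e$ inherit locality, Poincaré covariance and gauge invariance from the coefficients of $b$, provided the connections are Poincaré covariant and independent of $A$.

**Lemma 2.** *For $q\ge2$, $\tau$ induces isomorphisms $H^{p+q}(W)\cong H^q(L)$ and $H^{p+q}(W_{\rm inv})\cong H^q(L_{\rm inv})$.*

*Proof.* A one-form on a jet space is a contact form if it vanishes along every submanifold of $M^D$, lifted to the jet space. Let $W_s$ consist of the local forms with at least $s$ contact factors in each term. Modulo $W_{s+1}$, an $(s+j)$-form in $W_s$ is a $j$-form $b(X_1,\dots,X_s)$ on $\Sigma$. It is an alternating multilinear differential operator in $s$ normal vector fields, and $d$ acts on it as $\pm d_\Sigma$.

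The tangential projections of the $dx^\mu$ span a complement of the contact forms. They give a covariant, field-independent lift of $b$ to $W_s$, so the same description holds in $W_{\rm inv}$. Every $(p+q)$-form $\omega$ lies in $W_q$, and $\tau\omega=\int b$.

Let $q\ge1$. We apply Lemma 1 on $\Sigma$, with $u=X_1$ and the induced connections, to obtain $b=e+d_\Sigma c$. Since $X_1$ is arbitrary and undifferentiated in $e$, the integral $\tau\omega$ determines $e$. If $\tau\omega$ is gauge invariant, so is $e$. Antisymmetrizing and lifting $e$ shows that

$$
L^q_{\rm inv}=\tau(W^{p+q}_{\rm inv}),\qquad q\ge1. \tag{5.3}
$$

The rest of the argument applies to both complexes. Suppose that $\omega$ is closed and $\tau\omega=0$. Then $e=0$. Antisymmetrizing and lifting $c$ gives $\lambda\in W_q$ with $\omega-d\lambda\in W_{q+1}$.

If a closed $(p+q)$-form lies in $W_s$ with $s>q$, its operator $b$ is closed and has degree $p+q-s<p$. By Lemma 1 and antisymmetrization, we can move the form into $W_{s+1}$ by subtracting an element of $dW_s$. After finitely many steps nothing remains. Thus $\omega=d\lambda'$ with $\lambda'\in W_q$. Since $\lambda'$ has $q$ contact factors and degree $p+q-1$, we have $\tau\lambda'=0$.

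Now let $q\ge2$. If $\tau\omega$ is closed, the last statement gives $d\omega=d\lambda'$ with $\tau\lambda'=0$. Then $\omega-\lambda'$ is a closed representative, which proves surjectivity. If $\omega$ is closed and $\tau\omega$ is exact, (5.3) lets us write $\tau\omega=\partial\tau\omega'$ within the same complex. The same statement shows that $\omega-d\omega'$ is exact, which proves injectivity. ∎

Let $K^q$ be the space of gauge invariant $q$-forms on $\mathbb R^n$ that are polynomials in $A$ and its derivatives, with constant coefficients and no constant term. We give weight one to $A$ and to each derivative. Let $\{P_i\}$ be a homogeneous basis of $\bigoplus_{m\ge1}I^m$.

**Lemma 3.** *(a) For $q<n$, every closed element of $K^q$ equals $\sum_i\alpha_i\wedge P_i(F)$ modulo $dK^{q-1}$, with constant forms $\alpha_i$. (b) For $q\le n$, such a sum lies in $dK^{q-1}$ only if all $\alpha_i$ vanish.*

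*Proof.* (a) First let $\omega(a_1,\dots,a_m)$ be a closed $q$-form with constant coefficients. Suppose that it is multilinear in abelian one-forms and vanishes when any argument is exact. Two applications of Lemma 1 give $\omega=d\rho(a_1)$ and $\rho(df)=d\chi(f)$.

Write $\chi(f)=f\beta+\chi'(df)$, where $\chi'$ is a differential operator on one-forms. The form $\beta=\chi(1)$ is closed. The expression

$$
\rho(a_1)-a_1\wedge\beta-d\chi'(a_1)
$$

vanishes when any argument is exact, and its differential is $\omega-da_1\wedge\beta$. We apply the same argument to $\beta$ and use induction on $m$. This gives $\omega=\alpha\wedge da_1\wedge\dots\wedge da_m+d\rho'$, where $\alpha$ is constant and $\rho'$ depends only on the $da_i$ and their derivatives.

Now let $\kappa\in K^q$ be closed and of fixed weight. Its part of lowest degree in $A$ is invariant under $A\to A+d\varepsilon$ and under constant $G$ transformations. We polarize it, apply the abelian result and average over $G$. We then replace $dA$ and its derivatives by $F$ and its covariant derivatives. Subtracting the result from $\kappa$ raises the lowest degree and preserves the weight. The process ends because the degree cannot exceed the weight.

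(b) Take $A=a\,v$, with $v\in\mathfrak g$ and $da=f$ constant. Translations act as gauge transformations, so all elements of $K$ are constant on this field. Exact elements therefore vanish. For each $m$ we obtain

$$
\sum_{\deg P_i=m}P_i(v)\,\alpha_i\wedge f^m=0 .
$$

The powers $f^m$ span $\Lambda^{2m}\mathbb R^{n*}$. Since $q\le n$, it follows that $\sum_iP_i(v)\alpha_i=0$ for every $v$, and hence $\alpha_i=0$. ∎

*Proof of the theorem.* Scaling the Taylor coefficients of order greater than $r$ to zero is a Poincaré covariant homotopy that does not affect $A$. To compute the cohomology of $W$ and $W_{\rm inv}$, we may therefore use forms on $Y$ only.

The space $Y$ has an invariant pseudo-Riemannian metric. It is assembled from the metrics of $M^D$, $\mathcal G$ and the fibres, using the projected connections on $T$ and $T^\perp$. We use its Levi-Civita connection.

Polarize a closed form that is homogeneous in $A$, apply Lemma 1 to one argument, and set the arguments equal again. This gives

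$$
H^q(W)=0,\qquad q<n. \tag{5.4}
$$

We next consider $W_{\rm inv}$. Gauge transformations preserve the weight in any chart. The part of highest weight of $\omega\in W_{\rm inv}$ at $y\in Y$, which we call its symbol, is therefore an element of $K$ on $T_yY$. Conversely, an invariant field of symbols defines an element of $W_{\rm inv}$ by evaluation in normal coordinates at each point. If $\omega$ has weight at most $w$, the part of $d\omega$ of weight $w+1$ is obtained by applying the differential of $K$ to the symbol.

At fixed weight and degree, $K$ is a finite-dimensional tensor representation of $GL(n)$. By complete reducibility, the decomposition in Lemma 3(a) can be chosen linear and equivariant. It then applies to smooth invariant fields of symbols.

Suppose that $\omega\in W^q_{\rm inv}$, with $q<n$, satisfies

$$
d\omega=\sum_i\beta_i\wedge P_i(F), \tag{5.5}
$$

where the $\beta_i$ are Poincaré invariant forms on $Y$ independent of $A$. We claim that

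$$
\omega=\sum_i\alpha_i\wedge P_i(F)+d\omega',\qquad d\alpha_i=\beta_i, \tag{5.6}
$$

with forms $\alpha_i$ of the same kind and $\omega'\in W_{\rm inv}$.

Let $\omega$ have weight at most $w$. Applying Lemma 3(b) to (5.5), from the highest weight downward, gives $\beta_i=0$ whenever $2\deg P_i>w$. The symbol of $\omega$ is therefore closed. By Lemma 3(a), we can lower the weight by subtracting some $\sum_i\alpha_i\wedge P_i(F)+d\omega'$. This preserves (5.5), with $\beta_i$ replaced by $\beta_i-d\alpha_i$. When the weight reaches zero, the remaining $\omega$ and $\beta_i$ vanish. This proves (5.6).

Taking $\beta_i=0$ in (5.5) shows that every class has a representative $\sum_i\alpha_i\wedge P_i(F)$ with closed $\alpha_i$. The general case shows that such a representative is exact only if every $\alpha_i$ is invariantly exact. Hence

$$
H^q(W_{\rm inv})\cong\bigoplus_{m\ge1}I^m\otimes H_{\rm P}^{q-2m}(Y),\qquad q<n, \tag{5.7}
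$$

where $H_{\rm P}$ is the cohomology of Poincaré invariant forms.

Scaling the remaining Taylor coefficients reduces $H_{\rm P}(Y)$ to $H_{\rm P}(M^D\times\mathcal G)$. Let $\mathfrak s=\mathfrak{so}(1,D-1)$, and let $\mathfrak h$ be the isotropy algebra of $\mathcal G$. The invariant forms containing $i$ factors $dx^\mu$ form the relative Lie algebra complex of $(\mathfrak s,\mathfrak h)$ with coefficients in $\Lambda^i\mathbb R^{D*}$.

For $\mathfrak s$ semisimple and $\mathfrak h$ reductive in $\mathfrak s$, relative cohomology vanishes on every non-trivial irreducible finite-dimensional module [17]. Trivial summands occur only for $i=0$ and $i=D$. Thus $H^j_{\rm P}(Y)=\Gamma^j$ for $j<D$. This covers the degrees we need, since $p+3-2m\le p+1<D$.

The space $\Gamma^j$ consists of the $\mathfrak h$-invariants in $\Lambda^j(\mathfrak s/\mathfrak h)^*$. Its complexification is the same as for the compact symmetric space $\mathrm{Gr}$, whose invariant forms represent its cohomology uniquely [18]. Hence $\Gamma^j\cong H^j(\mathrm{Gr};\mathbb R)$.

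By (5.1), (5.4), (5.7) and Lemma 2,

$$
H^2(L)=0,\qquad H^3(L_{\rm inv})\cong\bigoplus_{m\ge1}I^m\otimes\Gamma^{p+3-2m}. \tag{5.8}
$$

Now let $\Theta$ be a coupling. Since $\delta\Theta=-\partial u$, the closed form $\partial\Theta$ is gauge invariant. By (5.8),

$$
\partial\Theta=\tau\Big(\sum_iP_i(F)\wedge\gamma_i\Big)+\partial\Theta_0,\qquad\Theta_0\in L^2_{\rm inv},
$$

with unique $\gamma_i\in\Gamma$. The form $\Theta-\Theta_0-\tau(\sum_i\mathrm{CS}_{P_i}\wedge\gamma_i)$ is closed, so it lies in $\partial L^1$. This proves surjectivity. If $\Theta$ is trivial, then $\partial\Theta\in\partial L^2_{\rm inv}$ and all $\gamma_i$ vanish. This proves injectivity. ∎

The theorem also holds for $r=0$, where $A$ is an ordinary space-time field, provided that $D>p+3$. In that case one retracts to $J^1$, puts $n=D$, and tensors the symbol complexes with $\Lambda T^*\mathcal G$. Their differentials do not act on this factor, so the proof is unchanged.

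The real cohomology of $\mathrm{Gr}$ is generated by the Pontryagin and Euler classes of $T$ and $T^\perp$, together with one class of degree $D-1$ when $p$ and $D-p$ are both odd [18]. In the latter case $D\ge p+3$, so that class lies above the degrees in (5.8). We draw four consequences.

**Loops.** Here $\mathrm{Gr}=S^{D-1}$. If $G$ is semisimple or $D\ge4$, the couplings form the space $I^2$. For simple $G$, the only non-trivial coupling of the whole tower is (3.2), with the single parameter $k$. Its expansion in levels is (4.3).

**Even $p$.** The degree $p+3-2m$ is odd, so every coupling is trivial. In particular, for membranes the Yang–Mills tower alone cannot produce a non-trivial coupling. Equation (3.5) is possible because (3.4) adds a new gauge parameter $\lambda$ and its gauge field $B$.

**Three-branes.** For semisimple $G$ and $D\ge6$, the couplings form $I^3$. These are the Mickelsson–Faddeev couplings of Refs. [6,7], which are thus complete. For $D=5$ there is also $\mathrm{CS}\wedge e$, where $e$ is the curvature two-form of the rank-two normal bundle.

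**Five-branes.** For semisimple $G$ and $D=10$, we have $\Gamma^2=0$. The space $\Gamma^4$ is spanned by $\mathrm{tr}(R\wedge R)$, where $R$ is the curvature of $T$. The couplings therefore form $I^4\oplus I^2$. The first summand gives the Chern–Simons seven-forms considered in Refs. [6,7]. The second gives

$$
H_7=dC_6+k\,\mathrm{CS}(A)\wedge\mathrm{tr}(R\wedge R), \tag{5.9}
$$

where $C_6$ depends on the tangent plane. For $G=SO(32)$ there are exactly three independent couplings.

The gauge algebra of (5.9) follows from $\delta_\varepsilon C=-k\langle A,d\varepsilon\rangle\wedge\gamma$, with $\gamma=\mathrm{tr}(R\wedge R)$. Using $\delta_\varepsilon A=D\varepsilon$, we find

$$
[\delta_\varepsilon,\delta_{\varepsilon'}]C=\delta_{[\varepsilon,\varepsilon']}C+d\big(2k\langle d\varepsilon,\varepsilon'\rangle\wedge\gamma\big). \tag{5.10}
$$

The extension is $2k\int\langle d_\Sigma\varepsilon,\varepsilon'\rangle\wedge\mathrm{tr}(R\wedge R)$. It is the affine cocycle weighted by the Pontryagin form of the induced metric. Unlike the Mickelsson–Faddeev cocycle, it does not contain the gauge field.

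## 6. Conclusion and discussion

The invariant field strength of a Yang–Mills theory with the gauge algebra (2.1) is the integral over $\Sigma$ of $dC+k\,\mathrm{CS}$. For loops this gives the couplings (4.3) at every level, and the *BF*-like terms of Ref. [5] are the first of them. For $p\ge2$, the algebra (3.4) gives the true *BF* coupling asked for in that paper.

The theorem of Sec. 5 gives the converse for the Yang–Mills tower. Tensor fields of higher rank and higher derivatives introduce no new non-trivial coupling constants. The geometry of the $p$-manifold contributes only through the characteristic classes of its tangent and normal bundles.

The classification concerns infinitesimal gauge transformations and couplings built from the tower $A$ with a compact group. It does not classify couplings for a general graded algebra $\mathfrak L$, nor those that depend explicitly on Stückelberg fields. If such fields are admitted in Pauli terms, the terms of (4.3) become separately invariant, and $\mathrm{Tr}(B\wedge F)$ differs from the invariant $\mathrm{Tr}((B-D\phi)\wedge F)$ by an exact form. We have not addressed the quantization of the coefficients or the unitarity of the massive levels.
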